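# The parabolic recursion for Kazhdan–Lusztig polynomials is a Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gurevich–Wang positive parabolic decomposition of $q$-derived Kazhdan–Lusztig polynomials, valid for finite and infinite Coxeter groups. The decomposition is the Leibniz rule applied to the expansion of a Kazhdan–Lusztig element in the hybrid basis. We prove the positivity of that expansion from the basic theorems on Soergel bimodules, using Yoneda's lemma. The hypercube formula for $S_n$ follows from a rank computation over a finite field.

## 1. Statement and context

### Notation

Let $(W,S)$ be a Coxeter system with $S$ finite. Put
$$q=v^{-2},\qquad \alpha=v^{-1}-v,\qquad \ell(z,w)=\ell(w)-\ell(z).$$
The Hecke algebra $\mathcal H$ over $\mathbb Z[v^{\pm1}]$ has standard basis $h_w$, with $h_s^2=1+\alpha h_s$. Its bar involution is given by $\bar v=v^{-1}$ and $\bar h_w=h_{w^{-1}}^{-1}$. The bar-invariant Kazhdan–Lusztig basis is
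$$c_w=\sum_{z\le w}p_{z,w}h_z,\qquad p_{w,w}=1,\qquad p_{z,w}\in v\mathbb Z[v]\ \text{ for } z<w.$$
For a Laurent polynomial $f$, put $\partial f=(\bar f-f)/\alpha$. The Kazhdan–Lusztig polynomials and their $q$-derivatives are the following elements of $\mathbb Z[q]$:
$$P_{z,w}=v^{-\ell(z,w)}p_{z,w},\qquad P^\partial_{z,w}=v^{1-\ell(z,w)}\,\partial p_{z,w}=\frac{q^{\ell(z,w)}\overline{P_{z,w}}-P_{z,w}}{q-1}.$$

Fix $J\subseteq S$. Let $\mathcal H_J\subseteq\mathcal H$ be the Hecke algebra of $W_J$, and let $X$ be the set of minimal representatives of $W_J\backslash W$. For $u\in W_J$ and $x\in X$ we have $\ell(ux)=\ell(u)+\ell(x)$. By the subword property, both $c_uh_x$ and $h_u\bar h_x$ equal $h_{ux}$ plus terms lower in Bruhat order. Both families are therefore bases of $\mathcal H$, and the expansions
$$c_w=\sum_{u,x}g_{ux,w}\,c_uh_x,\qquad h_w=\sum_{u,x}r_{ux,w}\,h_u\bar h_x\tag{1}$$
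define matrices $g$ and $r$ that are unitriangular for Bruhat order. The family $c_uh_x$ is the *hybrid basis* of [GH]. The *$J$-relative $R$-polynomials* are
$$R_{z,w,J}=v^{-\ell(z,w)}r_{z,w}.$$

For finite $W$ these are the polynomials of Gurevich and Wang [GW]. Indeed, let $\tau=w_0w_J$ be the product of the longest elements of $W$ and $W_J$. Then $\ell(\tau)+\ell(u)=\ell(\tau u)=\ell(\tau ux)+\ell(x)$, so $h_\tau h_u\bar h_x=h_{\tau ux}$. Hence
$$h_\tau h_w=\sum_z r_{z,w}h_{\tau z},\tag{2}$$
which is their definition.

### The theorems

**Theorem 1.** *Let $\sigma,\omega\in W$. Write $\sigma=ux$ with $u\in W_J$ and $x\in X$, and put $L=\ell(\sigma,\omega)$. The system*
$$\sum_{\kappa\in W_J}P_{\zeta,\kappa}\,\gamma_\kappa=P_{\zeta x,\omega}\qquad(\zeta\in W_J)\tag{3}$$
*has a unique finitely supported solution, and every $\gamma_\kappa$ lies in $\mathbb N[q]$. Moreover,*
$$I=\sum_{\substack{\kappa\in W_J\\ \sigma<\kappa x\le\omega}}P^\partial_{u,\kappa}\,\gamma_\kappa\qquad\text{and}\qquad Q=\frac{q^L}{1-q}\sum_{\sigma<z\le\omega}\overline{R_{\sigma,z,J}\,P_{z,\omega}}$$
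*lie in $\mathbb N[q]$, and $P^\partial_{\sigma,\omega}=I+Q$.*

**Theorem 2.** *For $W=S_n$ and $J=\{s_1,\dots,s_{n-2}\}$,*
$$R_{\sigma,\omega,J}=\sum_A(q-1)^{|A|}.$$
*The sum is over the sets $A\subseteq\{i<n:\sigma<(i,n)\sigma\}$ for which $\omega$ is the Bruhat supremum of $\{\sigma\}\cup\{(i,n)\sigma:i\in A\}$. In this case the decomposition in Theorem 1 is the hypercube decomposition of* [BBDVW].

For finite $W$, Theorem 1 is the main theorem [GW, Theorem 1.2], with all three of its parts. Theorem 2 is its companion [GW, Theorem 1.3].

### Previous proofs

Blundell, Buesing, Davies, Veličković and Williamson [BBDVW] proved the hypercube formula using intersection cohomology. Versions for $R$-polynomials, which do not address the positivity in Theorem 1, are due to Barkley–Gaetz [BG] and Brenti–Marietti [BM].

The proof of Theorem 1 in [GW] moves along weak order through the twisted bases $\{h_y^{-1}h_{yw}\}_w$ and uses a duality coming from $w_0$. It quotes two positivity theorems: that of Dyer–Lehrer [DL] for $Q$, and that of Grojnowski–Haiman [GH] for $\gamma_\kappa$. Both were first proved geometrically, in crystallographic types.

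Gobet [Go] proved the first for all Coxeter groups. The general case of the second, listed as open in [BMS], was recently proved by Xie and Zhou [XZ]. Both extensions rest on the theorems of Soergel [So] and Elias–Williamson [EW].

### What is new

1. **The decomposition is a Leibniz rule (§2).** This gives a manifestly positive formula (6) for $Q$. The Dyer–Lehrer theorem, the passage along weak order and the longest element are not needed, and neither is the finiteness of $W$.

2. **Hybrid positivity has a one-lemma proof (§3).** Like [XZ], we induct by tensoring with $B_s$ and count dimensions with Soergel's Hom formula. We apply this to a functor instead of a subquotient of a bimodule. This removes their parabolic filtration, reordering of flags, $\operatorname{Ext}^1$ computation and construction of a new bimodule action.

3. **Theorem 2 is a point count (§4).** The matrices and corner ranks are those behind the geometric hypercube map in [BBDVW, §§4–5]. Combined with (2), they give the existence of the suprema and the weights $(q-1)^{|A|}$ at once.

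The only deep inputs are facts (F1) and (F2) in §3, neither of which mentions a parabolic subgroup. Some input of this kind is unavoidable, since for $J=\emptyset$ Theorem 1 asserts that $P_{\sigma,\omega}\in\mathbb N[q]$.

## 2. Proof of Theorem 1

We use the following proposition, which is proved in §3.

**Proposition 3.** *Every $g_{z,w}$ has nonnegative coefficients.*

Its case $J=\emptyset$ says that $p_{z,w}\in\mathbb N[v]$.

**The linear system.** Write $g_\kappa=g_{\kappa x,\omega}$. By (1), the coefficient of $h_{\zeta x}$ in $c_\omega$ is
$$p_{\zeta x,\omega}=\sum_{\kappa\in W_J}p_{\zeta,\kappa}\,g_\kappa.\tag{4}$$
Multiplying by $v^{-\ell(\zeta x,\omega)}$ gives (3), with $\gamma_\kappa=v^{-\ell(\kappa x,\omega)}g_\kappa$.

The systems (3) and (4) are unitriangular, over $\mathbb Z[q]$ and $\mathbb Z[v]$ respectively. Back substitution shows that the finitely supported solution is unique, that $\gamma_\kappa\in\mathbb Z[q]$, and that $g_\kappa\in\mathbb Z[v]$. By Proposition 3, $\gamma_\kappa\in\mathbb N[q]$ and $g_\kappa\in\mathbb N[v]$.

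**The decomposition.** Apply the rule $\partial(pg)=(\partial p)\,g+\bar p\,\partial g$ to (4) with $\zeta=u$:
$$P^\partial_{\sigma,\omega}=v^{1-L}\sum_\kappa(\partial p_{u,\kappa})\,g_\kappa\;+\;v^{1-L}\sum_\kappa\bar p_{u,\kappa}\,\partial g_\kappa.\tag{5}$$
Both terms have nonnegative coefficients, because $\partial 1=0$ and
$$\partial v^m=v^{1-m}+v^{3-m}+\dots+v^{m-1}\qquad(m\ge1).$$

The first term is $\sum_\kappa P^\partial_{u,\kappa}\gamma_\kappa$. A nonzero summand has $u<\kappa$ and $\kappa x\le\omega$, and hence $\sigma<\kappa x\le\omega$. So the first term is $I$. Since $I$ and $P^\partial_{\sigma,\omega}$ lie in $\mathbb Z[q]$, both terms of (5) lie in $\mathbb N[q]$.

**The second term is $Q$.** As $c_\omega$ is bar-invariant, (1) gives
$$\sum_zp_{z,\omega}h_z=c_\omega=\sum_{\kappa\in W_J,\ y\in X}\bar g_{\kappa y,\omega}\,c_\kappa\bar h_y.$$
Compare the coefficients of the basis element $h_u\bar h_x$:
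$$p_{\sigma,\omega}+\sum_{\sigma<z\le\omega}r_{\sigma,z}\,p_{z,\omega}=\sum_\kappa p_{u,\kappa}\,\bar g_\kappa.$$
Subtracting (4) with $\zeta=u$ yields
$$v^L\sum_{\sigma<z\le\omega}R_{\sigma,z,J}P_{z,\omega}=\alpha\sum_\kappa p_{u,\kappa}\,\partial g_\kappa.$$
Now apply the bar involution, which fixes $\partial g_\kappa$ and sends $\alpha$ to $v(1-q)$. The result is
$$Q=v^{1-L}\sum_{\kappa\in W_J}\bar p_{u,\kappa}\,\partial g_\kappa.\tag{6}$$
This proves Theorem 1. ∎

## 3. Proof of Proposition 3

### Standard facts

Let $V$ be the real reflection faithful representation of $W$ used in [So, §2] and [EW]. In this section $R$ is the ring of polynomial functions on $V$, with $V^*$ in degree 2. We work with graded $R$-bimodules. Juxtaposition means $\otimes_R$, the shift is $M(1)^i=M^{i+1}$, and $\operatorname{Hom}$ means maps of degree zero.

The category $\mathcal B$ of Soergel bimodules is generated by $R$ and the $B_s=R\otimes_{R^s}R(1)$ under tensor products, shifts, finite sums and summands. Let $R_w$ be $R$ with its right action twisted by $w$, and put $\nabla_w=R_w(\ell(w))$. Directly from the definitions, for $s,t\in S$,
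$$R_yR_z\cong R_{yz},\qquad R_sB_s\cong B_s,\qquad R_xB_s\cong B_tR_x\ \text{ if } xs=tx.\tag{7}$$
Up to the shift, the last isomorphism is $R_x\otimes_{R^s}R\to R\otimes_{R^t}R_x$, $f\otimes f'\mapsto f\otimes x(f')$.

The functor $M\mapsto MB_s$ is self-adjoint [So, §5]. There is also the elementary exact sequence
$$0\to R(-1)\to B_s\to\nabla_s\to0.\tag{8}$$
It splits as a sequence of left modules, so it stays exact after tensoring on the left with any bimodule.

A *$\nabla$-flag* of $Y$ is a finite filtration $0=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_d=Y$ in which $Y_i/Y_{i-1}$ is a finite direct sum of bimodules $\nabla_z(m)$ with $\ell(z)=i$. It is necessarily the filtration by support. The character $\operatorname{ch}_\nabla Y$ is the sum of $v^{-m}h_z$ over all these summands.

Let $\langle\ ,\ \rangle$ be the $\mathbb Z[v^{\pm1}]$-bilinear form on $\mathcal H$ for which the $h_z$ are orthonormal. Since $h_zc_s=h_{zs}+v^{\pm1}h_z$, right multiplication by $c_s$ is self-adjoint for this form.

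We quote two theorems.

**(F1) Characters** ([So, Theorem 1.10 and §§5–6], [EW, Theorem 1.1]). There is a ring isomorphism $\operatorname{ch}$ from the split Grothendieck ring of $\mathcal B$ to $\mathcal H$, with $\operatorname{ch}M(1)=v\operatorname{ch}M$. Every object is a finite sum of shifts of indecomposables $B_w$, $w\in W$. Each $B_w$ has a $\nabla$-flag, and $\operatorname{ch}B_w=\operatorname{ch}_\nabla B_w=c_w$.

**(F2) Hom formula** ([So, Theorem 5.15]). If $M\in\mathcal B$ and $Y$ has a $\nabla$-flag, then
$$\sum_i\dim\operatorname{Hom}(M,Y(i))\,v^i=\frac{\langle\operatorname{ch}M,\operatorname{ch}_\nabla Y\rangle}{(1-v^2)^{\dim V}}.$$

### The argument

Let $\mathcal B_J\subseteq\mathcal B$ be the full subcategory of objects with character in $\mathcal H_J$. By (F1), these are the sums of shifts of the $B_u$ with $u\in W_J$, and $\mathcal B_J$ is closed under tensor products and summands.

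For $u\in W_J$ and $x\in X$ we have $\nabla_u\nabla_x\cong\nabla_{ux}$. So for $N\in\mathcal B_J$, tensoring its flag with $\nabla_x$ gives a $\nabla$-flag of $N\nabla_x$, and
$$\operatorname{ch}_\nabla(N\nabla_x)=(\operatorname{ch}_\nabla N)\,h_x.\tag{9}$$

**Lemma 4.** *For $M\in\mathcal B$ and $x\in X$, the functor $F_{M,x}(N)=\operatorname{Hom}(M,N\nabla_x)$ on $\mathcal B_J$ is represented by an object $M_x\in\mathcal B_J$.*

*Proof.* For $M=R$, take $M_e=R$ and $M_x=0$ for $x\ne e$. The latter is correct by (F2) and (9).

The assertion passes to shifts and sums of $M$. It also passes to summands, because by Yoneda's lemma an idempotent of $\operatorname{Hom}(M_x,-)$ comes from an idempotent of $M_x$.

It therefore suffices to assume the assertion for $M$ and all $x$, and to prove it for $MB_s$. By adjunction,
$$F_{MB_s,x}(N)\cong\operatorname{Hom}(M,N\nabla_xB_s).$$
By Deodhar's lemma [GP, Lemma 2.1.2], either $xs=tx$ with $t\in J$, or $xs\in X$. All maps below are natural in $N$.

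*Case 1: $xs=tx$ with $t\in J$.* By (7) and adjunction,
$$F_{MB_s,x}(N)\cong F_{M,x}(NB_t)\cong\operatorname{Hom}(M_x,NB_t)\cong\operatorname{Hom}(M_xB_t,N).$$

*Case 2: $xs\in X$ and $xs>x$.* Tensor (8) on the left with $N\nabla_x$ and apply $\operatorname{Hom}(M,-)$. This gives an exact sequence
$$0\to F_{M,x}(N(-1))\to F_{MB_s,x}(N)\to F_{M,xs}(N).$$
With $a=\operatorname{ch}M$ and $b=\operatorname{ch}_\nabla N$, we have
$$\langle ac_s,bh_x\rangle=\langle a,bh_xc_s\rangle=\langle a,vbh_x\rangle+\langle a,bh_{xs}\rangle.$$
By (F2) and (9), the dimension of the middle space is thus the sum of the dimensions of the outer two. So the last map is onto, and we have an exact sequence of functors
$$0\to\operatorname{Hom}(M_x(1),-)\to F_{MB_s,x}\to\operatorname{Hom}(M_{xs},-)\to0.$$
By Yoneda's lemma, any lift of the identity of $M_{xs}$ splits this sequence. Hence $M_x(1)\oplus M_{xs}$ represents $F_{MB_s,x}$.

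*Case 3: $xs\in X$ and $xs<x$.* By (7), $\nabla_xB_s\cong\nabla_{xs}B_s(1)$. So $F_{MB_s,x}(N)\cong F_{MB_s,xs}(N(1))$, which is representable by Case 2. ∎

Now take $M=B_w$. For every $u\in W_J$, the lemma, (F2) and (9) give
$$\langle\operatorname{ch}M_x,c_u\rangle=\langle c_w,c_uh_x\rangle=\Big\langle\sum_{\kappa\in W_J}g_{\kappa x,w}\,c_\kappa,\ c_u\Big\rangle.$$
The $c_u$ span $\mathcal H_J$, so $\operatorname{ch}M_x=\sum_\kappa g_{\kappa x,w}c_\kappa$. By (F1), the coefficient of $v^m$ in $g_{\kappa x,w}$ is the multiplicity of $B_\kappa(m)$ in $M_x$. This proves Proposition 3. ∎

## 4. Proof of Theorem 2

It suffices to prove the formula when $q$ is a prime power. Let $\mathbf B\subseteq GL_n(\mathbb F_q)$ be the upper triangular group, and identify $w\in S_n$ with the matrix $e_j\mapsto e_{w(j)}$. We use two classical facts.

* Put $T_w=q^{\ell(w)/2}h_w$. The coefficient of $T_z$ in $T_yT_w$ is the number of cosets $g\mathbf B\subseteq\mathbf By\mathbf B$ with $g^{-1}z\in\mathbf Bw\mathbf B$ [Iw].
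* Let $\rho_{ij}(g)$ be the rank of the submatrix of $g$ in rows $\ge i$ and columns $\le j$. The array $\rho$ is constant on each Bruhat cell $\mathbf Bw\mathbf B$. For permutations, $y\le w$ if and only if $\rho(y)\le\rho(w)$ entrywise [BB, Theorem 2.1.5].

**A point count.** Let $k=\sigma^{-1}(n)$. The element $\tau$ in (2) is the cycle $i\mapsto i+1 \pmod n$. Thus $\ell(\tau)=n-1$ and $\ell(\tau\sigma)=\ell(\sigma)-(n-k)+(k-1)$. By (2), the coefficient of $T_{\tau\sigma}$ in $T_\tau T_\omega$ is
$$q^{(\ell(\tau)+\ell(\sigma)-\ell(\tau\sigma))/2}R_{\sigma,\omega,J}=q^{n-k}R_{\sigma,\omega,J}.$$

Let $U$ be the group of lower unitriangular matrices that agree with the identity outside the last row. We have $\tau U\tau^{-1}\subseteq\mathbf B$, $U\cap\mathbf B=1$ and $|U|=q^{\ell(\tau)}$. So $\tau U$ is a set of representatives for $\mathbf B\tau\mathbf B/\mathbf B$, and the same coefficient equals $|U\sigma\cap\mathbf B\omega\mathbf B|$.

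The matrices in $U\sigma$ are obtained from $\sigma$ by replacing the zeros of its last row with arbitrary entries. Their $k$-th column is $e_n$, so the $n-k$ free entries to its right can be cleared without changing the Bruhat cell. Therefore
$$R_{\sigma,\omega,J}=\#\{b\in\mathbb F_q^{k-1}:m_b\in\mathbf B\omega\mathbf B\},\tag{10}$$
where $m_b$ is $\sigma$ with its last row replaced by $(b_1,\dots,b_{k-1},1,0,\dots,0)$.

**The cell of $m_b$.** The elements $(i,n)\sigma$ above $\sigma$ are the $\sigma_l=(\sigma(l),n)\sigma$ with $l<k$. Since $\rho_{ij}(w)=\#\{a\le j:w(a)\ge i\}$ for a permutation $w$, we have
$$\rho(\sigma_l)=\rho(\sigma)+\mathbf 1_{D_l},\qquad D_l=\{(i,j):\sigma(l)<i\le n,\ l\le j<k\}.$$

Let $C$ be the support of $b$. Truncate the rows of $m_b$ to the first $j$ columns. Rows $i,\dots,n-1$ then span the coordinate subspace indexed by the $l\le j$ with $i\le\sigma(l)<n$. If $j\ge k$, the last row lies outside this subspace for every $b$. If $j<k$, it lies outside exactly when some $l\in C$ has $l\le j$ and $\sigma(l)<i$. As $m_0=\sigma$, it follows that
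$$\rho(m_b)=\rho(\sigma)+\mathbf 1_{\bigcup_{l\in C}D_l}.\tag{11}$$

This is the entrywise maximum of $\rho(\sigma)$ and the $\rho(\sigma_l)$, $l\in C$. So the permutation indexing the cell of $m_b$ is the supremum $\sigma^C$ of $\{\sigma\}\cup\{\sigma_l:l\in C\}$. There are $(q-1)^{|C|}$ vectors with support $C$, so (10) is the claimed formula, with $A=\sigma(C)$.

**Comparison with [BBDVW].** We translate their conventions by conjugating with $w_0$. Their inductive piece is $I$, by its definition and the standard identity $P_{\zeta x,\kappa x}=P_{\zeta,\kappa}$ [Lu, Lemma 9.10]. The formula just proved gives
$$Q=q^{L-1}\sum_{C\ne\emptyset}(q^{-1}-1)^{|C|-1}\,\overline{P_{\sigma^C,\omega}},$$
where only sets $C$ with $\sigma_l\le\omega$ for all $l\in C$ contribute. This is their hypercube piece, provided $\sigma^C$ is the top of the hypercube spanned by the maximal elements among the $\sigma_l$, $l\in C$.

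To check this, discard the nonmaximal elements, which does not change $\sigma^C$. The rectangles $D_l$, $l\in C$, are then pairwise incomparable, so $\sigma$ is decreasing on $C$. For $C'\subseteq C$, sort the entries of $\sigma$ in positions $C'\cup\{k\}$ into decreasing order. The resulting permutation has the rank array (11) for $C'$, so it is $\sigma^{C'}$. These permutations are distinct, and adding one element to $C'$ raises $\sigma^{C'}$ by a transposition. They therefore form the required hypercube in the Bruhat graph, and its top is $\sigma^C$. ∎

## References

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BBDVW] C. Blundell, L. Buesing, A. Davies, P. Veličković, G. Williamson, Towards combinatorial invariance for Kazhdan–Lusztig polynomials, *Represent. Theory* 26 (2022), 1145–1191.

[BG] G. Barkley, C. Gaetz, Combinatorial invariance for Kazhdan–Lusztig $R$-polynomials of elementary intervals, *Math. Ann.* 392 (2025), 3299–3317.

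[BM] F. Brenti, M. Marietti, Kazhdan–Lusztig $R$-polynomials, combinatorial invariance, and hypercube decompositions, *Math. Z.* (2025).

[BMS] A. Bhattacharya, A. Mishra, S. Srivastava, On factorization of matrix of Kazhdan–Lusztig polynomials, arXiv:2602.19508.

[DL] M. Dyer, G. Lehrer, On positivity in Hecke algebras, *Geom. Dedicata* 35 (1990).

[EW] B. Elias, G. Williamson, The Hodge theory of Soergel bimodules, *Ann. of Math.* 180 (2014), 1089–1136.

[GH] I. Grojnowski, M. Haiman, Affine Hecke algebras and positivity of LLT and Macdonald polynomials, preprint, 2007.

[Go] T. Gobet, Twisted filtrations of Soergel bimodules and linear Rouquier complexes, arXiv:1601.00339.

[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.

[GW] M. Gurevich, C. Wang, Parabolic recursions for Kazhdan–Lusztig polynomials and the hypercube decomposition, arXiv:2303.09251.

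[Iw] N. Iwahori, On the structure of a Hecke ring of a Chevalley group over a finite field, *J. Fac. Sci. Univ. Tokyo* 10 (1964), 215–236.

[Lu] G. Lusztig, *Hecke Algebras with Unequal Parameters*, AMS, 2003.

[So] W. Soergel, Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen, *J. Inst. Math. Jussieu* 6 (2007), 501–525.

[XZ] X. Xie, Q. Zhou, Parabolic filtrations of Soergel bimodules, arXiv:2610.33490.
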